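\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\fin}{$\Box$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1.}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fn}{\operatorname{Fn}}

\begin{document}

\centerline{\bf AN EXPLICIT $\aleph_1$-SEPARABLE GROUP WITH}
\centerline{\bf NO COHERENT SYSTEM OF PROJECTIONS}
\vspace{.4in}

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small {\bf Abstract.} A short proof is given of the theorem of Eklof,
Mekler and Shelah that, under $\diamondsuit$ and also after Cohen reals
are added, some $\aleph_1$-separable group of cardinality $\aleph_1$
admits no coherent system of projections. The group is given by one
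family of relations, read off from a ladder system, and coherence fails
by a counting argument. The hypothesis $\diamondsuit(S)$ is weakened to
$\clubsuit(S)$.}

\section{Introduction}

An abelian group $A$ is {\it $\aleph_1$-separable} when it has an
unbounded system of projections: a family of projections
$\pi_i\colon A\to H_i$ onto countable free subgroups such that each
countable subset of $A$ lies in some $H_i$. The first non-free examples
are due to Griffith \cite{G}, following work of Hill \cite{H}; the
general theory can be found in \cite{E} and \cite{EM}.

The system is {\it coherent} if $H_j\subseteq H_i$ implies
$\pi_j\pi_i=\pi_j$. By a theorem of Mekler \cite{M}, under
PFA + $\neg$CH a coherent unbounded system exists for all
$\aleph_1$-separable groups of cardinality $\aleph_1$. Eklof, Mekler and
Shelah \cite{EMS} showed that this is not a theorem of ZFC. They obtained
counterexamples with any prescribed non-zero Gamma invariant, both from
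diamond principles and in the Cohen model. Their group is built along
with its projections by a transfinite recursion with four cases, in which
unwanted maps are killed by a $p$-adic argument. Fodor's Lemma and the
$\Delta$-system Lemma then exclude coherence. For the Cohen model the
recursion is repeated inside an iterated forcing.

Here we prove the same theorems with a different group, which needs no
recursion, no completion and neither of those two lemmas. It is presented
by the relations (\ref{rel}) below, and it is $\aleph_1$-separable
whatever ladder system is used. The obstruction is also different. In a
coherent unbounded system any countably many projections factor through a
single one, so together they cannot separate uncountably many elements.
In our group, every unbounded system has countably many members which do.
The only use of extra set-theoretic hypotheses is to obtain a property
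$(*)$ of the ladder system that does not mention groups. It holds for
Cohen generic ladders and for every $\clubsuit$-sequence. (Unlike
$\diamondsuit$, Ostaszewski's principle $\clubsuit$ \cite{O} is
consistent with $\neg$CH \cite{S}.)

Several ingredients are borrowed. From \cite{EMS} come the plan of
showing first that all projections inherit a feature of the built-in
ones, and the factorization and reflection arguments of Section~4.
Presenting a group by ladders, and proving freeness by making their tails
disjoint, are standard techniques \cite{EM}. Relations of the general
shape of (\ref{rel}), with generic ladders, are used for another purpose
in \cite{ES}. Finally, uncountably many almost disjoint subsets of a
countable set obstruct a complementation property of Banach spaces in
\cite{FKK}, which is analogous to our use of uncountably many ladders on
one ordinal.

\section{Preliminaries}

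A {\it filtration} of an $\aleph_1$-separable group $A$ is a continuous
chain $\{A_\nu\colon\nu<\omega_1\}$ with union $A$, starting from $0$, in
which each $A_{\nu+1}$ is a countable free summand of $A$. Let $E$ be the
set of $\nu$ for which $A_{\nu+1}/A_\nu$ is not free. Its class
$\tilde E$ modulo the closed unbounded filter is the invariant
$\Gamma(A)$. If, for some filtration, all the non-free quotients
$A_{\nu+1}/A_\nu$ are isomorphic to $H$, then $A$ has {\it quotient type}
$H$. We write $\Q^{(p)}$ for the additive group of $\Z[1/p]$.

A {\it ladder} on a countable limit ordinal $\delta$ is a cofinal subset
$\eta$ of $\delta$ of order type $\omega$; its elements are
$\eta(0)<\eta(1)<\cdots$. A {\it ladder system} on a set $S$ of such
ordinals assigns a ladder $\eta_\delta$ on $\delta$ to each $\delta\in S$.
The principle $\clubsuit(S)$ asserts that there is a ladder system on $S$
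such that every uncountable $X\subseteq\omega_1$ contains some
$\eta_\delta$.

It follows from $\diamondsuit(S)$. Indeed, given a
$\diamondsuit(S)$-sequence $(X_\delta)$, take
$\eta_\delta\subseteq X_\delta$ whenever $X_\delta$ is cofinal in
$\delta$. If $X$ is uncountable, its limit points form a closed unbounded
set, and at one of them $X\cap\delta=X_\delta$.

\section{A counterexample using $\clubsuit$}

Let $p$ be a prime and $S$ a stationary set of countable limit ordinals.
Consider the following property of a ladder system
$(\eta_\delta\colon\delta\in S)$.
\begin{quote}
$(*)$ Suppose that $c(\beta,\xi)\in\Z$ for $\beta<\xi<\omega_1$, and that
$c$ has a constant non-zero value on the pairs from some uncountable set
$X$. Then for some $\delta\in S$ the equations
$$p^nv_{n+1}=v_n+c(\eta_\delta(n),\eta_\delta(n+1))\qquad(n\in\omega)$$
have no solution in integers.
\end{quote}

\begin{theorem}\label{main}
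Assume $\diamondsuit(S)$, or $\clubsuit(S)$, or just that some ladder
system on $S$ satisfies $(*)$. Then there is an $\aleph_1$-separable
group $A$ of cardinality $\aleph_1$ and quotient type $\Q^{(p)}$, with
$\Gamma(A)=\tilde S$, on which no unbounded system of projections is
coherent.
\end{theorem}

\proof A $\clubsuit(S)$-sequence satisfies $(*)$: choose
$\eta_\delta\subseteq X$ and apply Lemma~\ref{arith} below. So fix a
ladder system $(\eta_\delta\colon\delta\in S)$ satisfying $(*)$.

\step{The group}
Independently of that system, choose $\aleph_1$ distinct ladders on each
countable limit ordinal, and list all of these without repetition as
$(s_\xi\colon\xi<\omega_1)$. Let
$$T_\nu=\{s_\xi\cap\beta\colon\beta<\xi,\ \xi+1<\nu\},\qquad
T=\bigcup_{\nu<\omega_1}T_\nu .$$
Thus $T_\nu$ is a countable family of subsets of $\nu$. The group $A$ has
generators $x_s$ ($s\in T$), $z_\xi$ ($\xi<\omega_1$) and $y_{\delta,n}$
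($\delta\in S$, $n\in\omega$). Writing
$$a(\beta,\xi)=z_\xi-x_{s_\xi\cap\beta}\qquad(\beta<\xi),$$
we impose the relations
\begin{equation}\label{rel}
p^ny_{\delta,n+1}=y_{\delta,n}+a(\eta_\delta(n),\eta_\delta(n+1))
\qquad(\delta\in S,\ n\in\omega).
\end{equation}
Let $A_\nu$ be the subgroup generated by
$$Y_\nu=\{x_s\colon s\in T_\nu\}\cup\{z_\xi\colon\xi+1<\nu\}\cup
\{y_{\delta,n}\colon\delta\in S\cap\nu,\ n\in\omega\}.$$
These countable subgroups form a continuous chain from $0$ to $A$. The
formal expressions $p^ny_{\delta,n+1}-y_{\delta,n}$ are linearly
independent. Hence the $x_s$ and $z_\xi$ remain independent in $A$, so
$|A|=\aleph_1$, and $A_\nu$ is presented by $Y_\nu$ and the relations
with $\delta<\nu$.

\step{Each $A_\nu$ is free}
Ladders on different ordinals have finite intersection, and $S\cap\nu$ is
countable. So there are $k_\delta\in\omega$ ($\delta\in S\cap\nu$) such
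that the tails $\{\eta_\delta(n+1)\colon n\geq k_\delta\}$ are pairwise
disjoint. Use the relations with $n<k_\delta$ to eliminate
$y_{\delta,0},\dots,y_{\delta,k_\delta-1}$ in turn. Each remaining
relation can be solved for $z_{\eta_\delta(n+1)}$, which occurs in no
other remaining relation. Eliminating these generators too, we are left
with a basis of $A_\nu$.

\step{For $\nu\notin S$, $A_\nu$ is a summand}
For $s\subseteq\omega_1$ let $r(s)=x_{s\cap\nu}$ if $s\cap\nu\in T_\nu$,
and $r(s)=0$ otherwise. Let $t$ be the identity on $Y_\nu$, and put
$$t(x_s)=r(s)\quad(s\in T),\qquad
t(z_\xi)=r(s_\xi)\quad(z_\xi\notin Y_\nu).$$
This is consistent, since $r(s)=x_s$ for $s\in T_\nu$. As $r(s)$ depends
only on $s\cap\nu$, we have $t(a(\beta,\xi))=0$ whenever
$\nu\leq\beta<\xi$. For $\delta\in S$ above $\nu$, put
$t(y_{\delta,n})=0$ if $\eta_\delta(n)\geq\nu$, and define the finitely
many earlier values by downward induction from (\ref{rel}). Then $t$
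respects all the relations, so it defines a projection onto $A_\nu$.

Therefore $A$ is $\aleph_1$-separable, $\{A_\nu\}$ is a filtration, and
$A_{\nu+1}/A_\nu$ is free for $\nu\notin S$. For $\delta\in S$, the group
$A_{\delta+1}/A_\delta$ is presented by the generators $y_{\delta,n}$ and
the relations $p^ny_{\delta,n+1}=y_{\delta,n}$, so it is isomorphic to
$\Q^{(p)}$. Thus the quotient type and $\Gamma(A)$ are as required.

\step{A property of all projections}
We now make our only use of $(*)$, to prove:
\begin{quote}
(I) If $\pi$ is a homomorphism from $A$ to a countable free group $H$ and
$u\in T$, then for all sufficiently large $\gamma<\omega_1$,
$$\xi>\gamma\ \text{ and }\ s_\xi\cap\gamma=u\quad\Longrightarrow\quad
\pi(z_\xi)=\pi(x_u).$$
\end{quote}
If not, we can choose $\gamma_i<\xi_i$ ($i<\omega_1$), with
$\xi_i<\gamma_j$ for $i<j$, such that $s_{\xi_i}\cap\gamma_i=u$ and
$\pi(z_{\xi_i}-x_u)\neq0$. Since $H$ is countable, we may assume that
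$\pi(z_{\xi_i}-x_u)$ is always the same element $b$. Take a homomorphism
$\varphi\colon H\to\Z$ with $\varphi(b)\neq0$. For $i<j$ we have
$u\subseteq\xi_i<\gamma_j$, so $s_{\xi_j}\cap\xi_i=u$, that is,
$a(\xi_i,\xi_j)=z_{\xi_j}-x_u$. Hence
$c(\beta,\xi)=\varphi\pi(a(\beta,\xi))$ has the constant value
$\varphi(b)$ on the pairs from $\{\xi_i\colon i<\omega_1\}$. But by
(\ref{rel}), for every $\delta\in S$ the integers
$v_n=\varphi\pi(y_{\delta,n})$ solve the equations in $(*)$. This
contradiction proves (I).

\step{Failure of coherence}
Suppose that $A$ has a coherent unbounded system. For each
$\alpha<\omega_1$ choose a member $\pi_\alpha$ which fixes $x_u$ for all
of the countably many finite $u\in T$ contained in $\alpha$. By (I) there
is $g(\alpha)<\omega_1$ such that, for all these $u$,
\begin{equation}\label{read}
\xi>\gamma\geq g(\alpha)\ \text{ and }\ s_\xi\cap\gamma=u
\quad\Longrightarrow\quad\pi_\alpha(z_\xi)=x_u .
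\end{equation}
Take countable limit ordinals $\gamma_0<\gamma_1<\cdots$ closed under
$g$, and let $\lambda=\sup_n\gamma_n$. Some member $\pi$ of the system
has a range containing the ranges of all $\pi_\alpha$ with
$\alpha<\lambda$. Then $\pi_\alpha\pi=\pi_\alpha$ for these $\alpha$.

There are uncountably many $\xi>\lambda$ for which $s_\xi$ is a ladder on
$\lambda$. Since $\pi$ has countable range, two of them, $\xi\neq\zeta$,
satisfy $\pi(z_\xi)=\pi(z_\zeta)$. Choose $n$ so that
$u=s_\xi\cap\gamma_n$ and $w=s_\zeta\cap\gamma_n$ are different. Both
sets are finite, so both are contained in some $\alpha<\gamma_n$. As
$g(\alpha)<\gamma_n$, (\ref{read}) gives
$$x_u=\pi_\alpha(z_\xi)=\pi_\alpha\pi(z_\xi)=\pi_\alpha\pi(z_\zeta)
=\pi_\alpha(z_\zeta)=x_w,$$
which is false. \fin

\begin{lemma}\label{arith}
If $h$ and $v_n$ $(n\in\omega)$ are integers and $p^nv_{n+1}=v_n+h$ for
all large $n$, then $h=0$.
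\end{lemma}

\proof For large $n$ we have $|v_{n+1}|\leq\max(|v_n|,|h|)$, so the
sequence is bounded. Then $v_{n+1}=(v_n+h)/p^n$ tends to $0$. Hence $v_n$
is eventually $0$, and $h=0$. \fin

Since $\diamondsuit(S)$ holds in $L$ for every stationary $S$, the
conclusion of Theorem~\ref{main} is consistent with CH.

The presentation also yields directly the further result of \cite{EMS}
on filtration-equivalence. Groups $A$ and $B$ are {\it
filtration-equivalent} if they have filtrations such that for every $\nu$
some isomorphism $A_\nu\to B_\nu$ carries $A_\mu$ onto $B_\mu$ for all
$\mu\leq\nu$.

\begin{corollary}\label{equiv}
For any ladder system on $S$, the group $A$ is filtration-equivalent to
an $\aleph_1$-separable group $B$ with a coherent system of projections
with respect to a filtration; that is, there are projections $\rho_\nu$
onto $B_\nu$ $(\nu\notin S)$ with $\rho_\nu\rho_\tau=\rho_\nu$ for
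$\nu<\tau$.
\end{corollary}

\proof Define $B$ and $B_\nu$ like $A$ and $A_\nu$, with $z_\xi$ in place
of $a(\beta,\xi)$. Define $\rho_\nu$ like $t$, but sending each $x_s$ and
$z_\xi$ outside $Y_\nu$ to $0$. For $\nu<\tau$ the maps
$\rho_\nu\rho_\tau$ and $\rho_\nu$ agree on all $x_s$ and $z_\xi$ and,
for each $\delta$, on almost all $y_{\delta,n}$. These elements generate
$B$, so the maps are equal.

The proof of freeness shows that the same subset of $Y_\nu$ is a basis of
both $A_\nu$ and $B_\nu$. The resulting isomorphism fixes the $x_s$, the
$y_{\delta,n}$ with $n\geq k_\delta$, and the $z_\xi$ with $\xi$ in no
tail. It sends each other $z_\xi$ to $z_\xi+x_{s_\xi\cap\beta}$ for some
$\beta<\xi$. Now $x_{s_\xi\cap\beta}\in Y_\mu$ whenever $z_\xi\in Y_\mu$,
and the $y_{\delta,n}$ with $n<k_\delta$ are not needed to generate
$A_\mu$ or $B_\mu$. So $A_\mu$ is carried onto $B_\mu$ for every
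$\mu\leq\nu$. \fin

\section{Counterexamples without CH}

No more algebra is needed for the Cohen model; we have only to find
ladder systems satisfying $(*)$. Let $\Fn(I,2,\omega)$ be the poset of
finite partial functions from $I$ to $2$. We use the basic facts on
c.c.c.\ and product forcing in \cite{K}.

\begin{theorem}\label{cohen}
Let $G$ be generic over $V$ for $\Fn(\kappa,2,\omega)$, where
$\kappa\geq\aleph_2$. In $V[G]$, CH fails and the conclusion of
Theorem~\ref{main} holds for every prime $p$ and every stationary set $S$
of countable limit ordinals.
\end{theorem}

\proof The forcing preserves cardinals and adds $\kappa$ reals, so CH
fails. Given $S\in V[G]$, by the c.c.c.\ it has a name involving at most
$\aleph_1$ coordinates. In $V$, choose a set $J$ of $\aleph_1$ other
coordinates. Then $S$ belongs to
$W=V[G\cap\Fn(\kappa\setminus J,2,\omega)]$ and is stationary there, and
$V[G]$ is a generic extension of $W$ by $\Fn(J,2,\omega)$. It now
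suffices to apply the next lemma over $W$, followed by
Theorem~\ref{main}. \fin

\begin{lemma}\label{generic}
Let $S\in V$ be a stationary set of countable limit ordinals. In any
generic extension of $V$ by $\Fn(\omega_1,2,\omega)$, some ladder system
on $S$ satisfies $(*)$.
\end{lemma}

\proof For $\delta\in S$ let $Q_\delta$ be the tree of finite strictly
increasing sequences in $\delta$, and let $P$ be the finite support
product of these trees. Each $Q_\delta$ is isomorphic to
$\omega^{<\omega}$, and hence to a dense subset of $\Fn(\omega,2,\omega)$
containing the empty condition. So $P$ is isomorphic to a dense subset of
$\Fn(\omega_1,2,\omega)$, and we may write the extension as $V[G]$ with
$G$ generic for $P$. Coordinate $\delta$ of $G$ gives a ladder
$\eta_\delta$ on $\delta$. It is $Q_\delta$-generic over $V[G_\delta]$,
where $G_\delta$ is the restriction of $G$ to the coordinates below
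$\delta$.

Let $c,X\in V[G]$ be as in $(*)$, and fix names for them. In $V$, choose
for each pair $\beta<\xi$ a maximal antichain of conditions which decide
$c(\beta,\xi)$ and whether $\beta\in X$. These antichains are countable.
So for a closed unbounded set of limit ordinals $\delta$, those chosen
for pairs below $\delta$ involve only coordinates below $\delta$. For
such $\delta$, both $X\cap\delta$ and the restriction of $c$ to pairs
below $\delta$ lie in $V[G_\delta]$. Since c.c.c.\ forcing preserves
stationarity, we can fix such a $\delta\in S$ with $X\cap\delta$ cofinal
in $\delta$.

Work in $V[G_\delta]$. An integer $v_0$ and a finite or infinite strictly
increasing sequence $q$ in $\delta$ determine rationals $v_1,v_2,\dots$
by
$$p^nv_{n+1}=v_n+c(q(n),q(n+1)),$$
for as long as $q(n+1)$ is defined. Let $D(v_0)$ be the set of
$q\in Q_\delta$ for which one of these is not an integer. This set is
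dense. Indeed, extend any $q\in Q_\delta$ to an infinite strictly
increasing sequence whose new terms lie in $X\cap\delta$. By
Lemma~\ref{arith} some $v_n$ is not an integer, so all long enough
initial segments of this sequence are in $D(v_0)$.

By genericity, $\eta_\delta$ has an initial segment in $D(v_0)$ for every
$v_0\in\Z$. Hence the equations in $(*)$ have no integer solution at
$\delta$. \fin

\section{Questions}

It is asked in \cite{EMS} whether CH alone yields a counterexample, and
whether MA + $\neg$CH rules one out. Neither question is settled here.
Under MA + $\neg$CH, filtration-equivalence implies isomorphism for
$\aleph_1$-separable groups of cardinality $\aleph_1$ \cite{E}. So, by
Corollary~\ref{equiv}, no choice of ladders in (\ref{rel}) gives a
counterexample under that hypothesis.

One may also ask how much further $\clubsuit(S)$ can be weakened. Does
the conclusion of Theorem~\ref{main} follow from the existence of a
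ladder system on $S$ such that every uncountable set has infinite
intersection with some $\eta_\delta$?

\begin{thebibliography}{99}

\bibitem{E} P. C. Eklof, The structure of $\omega_1$-separable groups,
{\it Trans. Amer. Math. Soc.} {\bf 279} (1983), 497--523.

\bibitem{EM} P. C. Eklof and A. H. Mekler, {\it Almost Free Modules:
Set-theoretic Methods}, North-Holland, 1990.

\bibitem{EMS} P. C. Eklof, A. H. Mekler and S. Shelah, On coherent
systems of projections for $\aleph_1$-separable groups, {\it Comm.
Algebra} {\bf 21} (1993), 343--353; arXiv:math/9308213.

\bibitem{ES} P. C. Eklof and S. Shelah, A non-reflexive Whitehead group,
arXiv:math/9908157.

\bibitem{FKK} J. Ferrer, P. Koszmider and W. Kubi\'s, Almost disjoint
families of countable sets and separable complementation properties,
arXiv:1209.0199.

\bibitem{G} P. Griffith, A note on a theorem of Hill, {\it Pacific J.
Math.} {\bf 29} (1969), 279--284.

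\bibitem{H} P. Hill, On the decomposition of groups, {\it Canad. J.
Math.} {\bf 21} (1969), 762--768.

\bibitem{K} K. Kunen, {\it Set Theory: An Introduction to Independence
Proofs}, North-Holland, 1980.

\bibitem{M} A. H. Mekler, The structure of groups which are almost the
direct sum of countable abelian groups, {\it Trans. Amer. Math. Soc.}
{\bf 303} (1987), 145--160.

\bibitem{O} A. J. Ostaszewski, On countably compact, perfectly normal
spaces, {\it J. London Math. Soc.} (2) {\bf 14} (1976), 505--516.

\bibitem{S} S. Shelah, Whitehead groups may not be free even assuming CH,
II, {\it Israel J. Math.} {\bf 35} (1980), 257--285.

\end{thebibliography}

\end{document}
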